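\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{{\mathscr L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Separation of geodesics and optimal maps]
{The rate of separation of geodesics and existence of optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness of optimal transport maps in strongly non-branching doubling spaces with non-branching tangents, for all absolutely continuous initial measures and all targets. This removes the entropy hypothesis from a theorem of Ambrosio and Rajala. We then show that the two geometric hypotheses are sharp, even for transports with uniformly bounded densities. The condition on tangents cannot be omitted, and the linear separation of geodesics cannot be relaxed to any rate $o(r)$.
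\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on a metric space $(X,d)$. Monge's problem with quadratic cost asks for a minimizer of
\begin{equation}\label{eq:Monge}
 \int_X d^2(x,T(x))\,d\mu(x)
\end{equation}
among the maps $T$ that push $\mu$ forward to $\nu$. In Kantorovich's relaxation, maps are replaced by measures on $X\times X$ with marginals $\mu$ and $\nu$. When $X$ is geodesic, one can equally use measures $\pi$ on the space of geodesics. The relaxed problem has a solution in every complete separable space, and the issue is whether this solution comes from a map.

For absolutely continuous $\mu$ it does in Euclidean space \cite{Br}, on Riemannian manifolds \cite{Mc}, in the Heisenberg group \cite{ARi} and in Alexandrov spaces \cite{Be}. In general metric measure spaces $(X,d,m)$ most results combine (essential) non-branching with a lower Ricci bound or a measure contraction property. See the work of Gigli \cite{Gi}, Rajala and Sturm \cite{RS}, Gigli, Rajala and Sturm \cite{GRS}, Cavalletti and Huesmann \cite{CH}, Cavalletti and Mondino \cite{CM} and Kell \cite{Ke}.

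Ambrosio and Rajala \cite[Theorem~4.3]{AR} used the small-scale geometry of the distance instead. They proved that an optimal geodesic plan $\pi$ starting from $\mu\ll m$ is induced by a map under four hypotheses.
\begin{itemize}
\item[(S)] $X$ is strongly non-branching: distinct geodesics with the same initial point separate at a linear rate.
\item[(T)] At $m$-almost every point, some tangent of $X$ is non-branching.
\item[(D)] The measure $m$ is doubling.
\item[(E)] For small $s$, the marginal of $\pi$ at time $s$ has a density $\rho_s$ with respect to $m$, and $\limsup_{s\downarrow0}\int\rho_s\log\rho_s\,dm<\infty$.
\end{itemize}
Hypothesis (E) concerns the unknown plan, and it is normally verified through a curvature bound. More recently Li, Magnabosco and Schultz \cite{LMS} obtained optimal maps for doubling measures without (E). In exchange they replaced the pointwise conditions (S) and (T) by a quantitative, locally uniform non-branching condition.

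Two questions arise. The first is whether (E) is needed under the original pointwise hypotheses. The second is whether (S) and (T) can be weakened. Ideally one would use plain non-branching, which suffices in \cite{Gi,CH}.

We answer the first question in Theorem~\ref{thm:main}. \emph{Under {\rm(S), (T)} and {\rm(D)}, for every $\mu\ll m$ and every $\nu$ with finite transport cost, the optimal geodesic plan is unique and is induced by a map.} The same holds for the costs $d^p$, $1<p<\infty$, and for every increasing, strictly convex $C^1$ function of $d$. Both geometric hypotheses are needed only at $\mu$-almost every point, and in (T) only the geodesics issuing from the base point matter. Of the measure we use only that it vanishes on certain porous sets. The proof also shows that one may keep the entropy bound and give up doubling instead.

The answer to the second question is negative, and it shows that Theorem~\ref{thm:main} is sharp. In Theorem~\ref{thm:example} we construct compact four-dimensional Finsler spaces, with $m$ the Lebesgue measure, on which \eqref{eq:Monge} has no minimizer although all the densities $\rho_s$, $0\le s\le 1$, are bounded by one constant. \emph{One of these spaces satisfies {\rm(S), (D)} and {\rm(E)}. For any prescribed $\omega(r)=o(r)$, another one satisfies {\rm(T), (D)} and {\rm(E)}, and its geodesics separate at least at the rate $\omega$.} All of them are non-branching.

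\section{Non-branching at a point}\label{sec:nb}

Throughout, $(X,d)$ is complete, separable and geodesic. Measures are Borel and finite on bounded sets. A measure $m$ is \emph{doubling} if $0<m(B(x,2r))\le Cm(B(x,r))$ for all $x$ and $r$. We write $\Geo(X)$ for the Polish space of constant speed minimizing geodesics $t\mapsto\gamma_t$ on $[0,1]$. We put $e_t(\gamma)=\gamma_t$ and $l(\gamma)=d(\gamma_0,\gamma_1)$, and we denote by $\gamma[r]$ the point of $\gamma$ at distance $r$ from $\gamma_0$. The space is \emph{non-branching} if two geodesics that agree at time $0$ and at some time $s\in(0,1)$ are equal.

\begin{definition}
Let $\omega\colon(0,\infty)\to(0,\infty)$. We say that geodesics \emph{separate at rate $\omega$} at $x$ if
\[
 \liminf_{t\downarrow0}\frac{d(\gamma_t,\gamma'_t)}{\omega(d(x,\gamma_t))}>0
\]
for all distinct $\gamma,\gamma'\in\Geo(X)$ starting at $x$ with $l(\gamma)>0$. If this holds with $\omega(r)=r$, we call $X$ \emph{strongly non-branching at $x$}.
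\end{definition}

Restricting geodesics to initial intervals, one sees that $X$ is strongly non-branching in the sense of \cite{AR} exactly when it is so at every point.

Separation at any rate, at every point, implies non-branching. Indeed, let $\gamma$ and $\gamma'$ agree at times $0$ and $s$. The curve that follows $\gamma$ on $[0,s]$ and $\gamma'$ on $[s,1]$ is a geodesic, so it must equal $\gamma$. Thus $\gamma=\gamma'$ on $[s,1]$, and separation at $\gamma_1$ gives $\gamma=\gamma'$.

The condition on tangents will be used in the following form, which requires no compactness.

\begin{definition}\label{def:regular}
Let $\delta,\eps\in(0,1)$. A \emph{$(\delta,\eps)$-fork} at $x$ of scale $r$ is a triple of points $y,z,z'$ with
\begin{gather*}
 d(x,y),\ d(y,z),\ d(y,z')<(1+\eps)r,\\
 d(x,z),\ d(x,z')>(2-\eps)r,\qquad d(z,z')>\delta r.
\end{gather*}
Let $N_{\delta,\eps}$ be the set of those $x$ for which there are arbitrarily small scales with no $(\delta,\eps)$-fork at $x$. We call $x$ \emph{regular} if $X$ is strongly non-branching at $x$ and for every $\delta$ there is an $\eps$ with $x\in N_{\delta,\eps}$.
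\end{definition}

The sets $N_{\delta,\eps}$ grow as $\eps$ decreases. They are also Borel. Indeed, the pairs $(x,r)$ without a fork form a closed set, so the points without a fork at some scale in a given compact subinterval of $(0,\infty)$ form a closed set.

A \emph{tangent} of $X$ at $x$ is a complete pointed Gromov--Hausdorff limit $(Y,d_Y,o)$ of $(X,d/r_n,x)$ along some sequence $r_n\downarrow0$. If $X$ carries a doubling measure, its tangents are doubling metric spaces and hence proper.

\begin{lemma}\label{lem:tangent}
Suppose that $X$ is strongly non-branching at $x$ and has a proper tangent $(Y,d_Y,o)$ at $x$ in which no two distinct geodesics issuing from $o$ agree on an initial interval. Then $x$ is regular.
\end{lemma}

\begin{proof}
Otherwise there is a $\delta$ such that, for each $\eps$, there are $(\delta,\eps)$-forks at $x$ at all small scales. Along a subsequence of the scales $r_n$ we get $(\delta,\eps_n)$-forks with $\eps_n\to0$. As $Y$ is proper, a further subsequence converges to points $y,z,z'\in Y$ with
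\[
 d_Y(o,y)=d_Y(y,z)=d_Y(y,z')=1,\quad d_Y(o,z)=d_Y(o,z')=2,\quad z\ne z'.
\]
The space $Y$ is geodesic, being a proper limit of geodesic spaces. A geodesic from $o$ to $y$ can therefore be continued both to $z$ and to $z'$, a contradiction.
\end{proof}

In particular, (S), (T) and (D) imply that $m$-almost every point is regular.

\section{Potentials along geodesics}\label{sec:potentials}

Let $h\colon[0,\infty)\to[0,\infty)$ be increasing, strictly convex and $C^1$, and put $c(x,y)=h(d(x,y))$. In this section we fix functions $\varphi,\psi\colon X\to\R\cup\{-\infty\}$ and a Borel set $\Gamma\subset X\times X$ such that
\begin{equation}\label{eq:dual}
 \varphi(x)+\psi(y)\le c(x,y)\quad\text{on }X\times X,\text{ with equality on }\Gamma.
\end{equation}
We call $(\gamma,\gamma')\in\Geo(X)^2$ a \emph{$\Gamma$-pair} if $\gamma_0=\gamma'_0$ and both $(\gamma_0,\gamma_1)$ and $(\gamma'_0,\gamma'_1)$ belong to $\Gamma$. Our aim is to show that the regular points at which $\Gamma$ offers two geodesics form a thin set.

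\begin{definition}
A set $K\subset X$ is \emph{porous along geodesics} if every $x\in K$ is the initial point of some $\gamma\in\Geo(X)$ with $\limsup_{t\downarrow0}\dist(\gamma_t,K)/t>0$.
\end{definition}

A compact set $K$ of this kind is null for every doubling measure. Indeed, for each $x\in K$ there are arbitrarily small balls centred at $x$ that contain a ball of comparable radius disjoint from $K$. So $K$ has no point of density one, and the Lebesgue density theorem \cite[Theorem~1.8]{He} applies.

\begin{proposition}\label{prop:thin}
The $\Gamma$-pairs with $\gamma\ne\gamma'$, $l(\gamma')\le l(\gamma)$ and $\gamma_0$ regular can be covered by countably many Borel sets $\mathcal S_j\subset\Geo(X)^2$ with the following property. If $\mathcal C\subset\mathcal S_j$ is compact and nonempty and $K=\{\gamma_0:(\gamma,\gamma')\in\mathcal C\}$, then
\begin{enumerate}[\rm(a)]
\item $K$ is porous along geodesics;
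\item there is $t_0>0$ such that $\LL^1(\{s\in[0,t]:\gamma_s\in K\})\le t/2$ for all $(\gamma,\gamma')\in\mathcal C$ and all $t\le t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a point $o$ in a countable dense subset of $X$, and rational numbers $\delta,\eps\in(0,1)$, $\rho>0$ and $0<a<b$ with $h'(a)\ge(1-\eps/4)h'(b)$. Consider the $\Gamma$-pairs with
\[
 \gamma_0\in B(o,\rho),\qquad a+3\rho\le l(\gamma)\le b-3\rho.
\]
Among them we single out two Borel sets, defined respectively by
\begin{itemize}
\item[(A)] $h'(l(\gamma')+2\rho)\le(1-\eps)h'(b)$;
\item[(B)] $l(\gamma')=l(\gamma)$, $\gamma_0\in N_{\delta,\eps}$, and $d(\gamma[r],\gamma'[r])\ge2\delta r$ for $0\le r\le\rho$.
\end{itemize}
Let $(\mathcal S_j)$ enumerate all these sets. They cover the pairs in the statement. If $l(\gamma')<l(\gamma)$, first choose $\eps$ with $h'(l(\gamma'))<(1-\eps)h'(l(\gamma))$. If the lengths agree, first choose $\delta$ by strong non-branching at $\gamma_0$, and then $\eps$ by regularity. In both cases choose next $a<l(\gamma)<b$, then $\rho$, and finally $o$.

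Fix $\mathcal C\subset\mathcal S_j$, and for $u\in B(o,2\rho)$ put
\[
 f(u)=\frac1{h'(b)}\inf_{(\gamma,\gamma')\in\mathcal C}\bigl(c(u,\gamma_1)-\psi(\gamma_1)\bigr).
\]
By \eqref{eq:dual}, $f=\varphi/h'(b)$ on $K$. All the distances $d(u,\gamma_1)$ are at most $b$, so $f$ is $1$-Lipschitz. For $(\gamma,\gamma')\in\mathcal C$ and $0\le r\le\rho$ we have
\begin{equation}\label{eq:descent}
 f(\gamma_0)-f(\gamma[r])\ge\frac{h(l(\gamma))-h(l(\gamma)-r)}{h'(b)}\ge\Bigl(1-\frac\eps4\Bigr)r.
\end{equation}

We claim that \emph{for every $x\in K$ there are arbitrarily small $r>0$ for which no $x'\in K$ satisfies}
\begin{equation}\label{eq:forbidden}
 d(x,x')\le\Bigl(1+\frac\eps2\Bigr)r\quad\text{and}\quad f(x)-f(x')\ge\Bigl(1-\frac\eps2\Bigr)r.
\end{equation}
Suppose that \eqref{eq:forbidden} holds with $r\le\rho$, and take $(\alpha,\alpha')\in\mathcal C$ starting at $x'$. For $y\in\{\alpha_1,\alpha'_1\}$, \eqref{eq:dual} gives
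\begin{equation}\label{eq:compare}
 \Bigl(1-\frac\eps2\Bigr)r\,h'(b)\le\varphi(x)-\varphi(x')\le h(d(x,y))-h(d(x',y)).
\end{equation}
In case (A), take $y=\alpha'_1$. The right-hand side is then at most $(1-\eps)(1+\eps/2)r\,h'(b)$, which is impossible. In case (B), \eqref{eq:compare} yields $d(x,y)\ge l(\alpha)+(1-\eps/2)r$ for both choices of $y$. By the triangle inequality,
\[
 d(x,\alpha[r]),\ d(x,\alpha'[r])\ge(2-\eps/2)r.
\]
Hence $x',\alpha[r],\alpha'[r]$ is a $(\delta,\eps)$-fork at $x$ of scale $r$. Since $x\in N_{\delta,\eps}$, the claim follows.

To prove (a), let $(\gamma,\gamma')\in\mathcal C$ and $x=\gamma_0$. By \eqref{eq:descent}, any $x'\in K$ within distance $\eps r/4$ of $\gamma[r]$ satisfies \eqref{eq:forbidden}. Thus $\dist(\gamma[r],K)\ge\eps r/4$ for arbitrarily small $r$.

To prove (b), let $I=\{s\in(0,\rho):\gamma[s]\in K\}$. Let $s\in I$ be a density point of $I$ at which $f(\gamma[\cdot])$ is differentiable. For all small $r$ there is $r'=r+o(r)$ with $s+r'\in I$. The claim, applied to $x=\gamma[s]$ and $x'=\gamma[s+r']$, shows that the derivative at $s$ is at least $-(1-\eps/2)$. At almost every other point the derivative is at least $-1$. Integrating and using \eqref{eq:descent}, we get
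\[
 \Bigl(1-\frac\eps4\Bigr)r\le r-\frac\eps2\LL^1(I\cap[0,r])\qquad\text{for }r\le\rho.
\]
This is (b), with $t_0=\rho/b$.
\end{proof}

\section{Optimal maps in metric spaces}\label{sec:maps}

\subsection{Plans and potentials}

Let $\mu,\nu$ be probability measures on $X$ whose optimal transport cost for $c=h(d)$ is finite. Optimal plans exist, and each of them is concentrated on a Borel set $\Gamma$ for which \eqref{eq:dual} holds with suitable $\varphi$ and $\psi$ \cite[Theorems~4.1 and~5.10]{Vi}. An \emph{optimal geodesic plan} is a probability measure $\pi$ on $\Geo(X)$ such that $(e_0,e_1)_\#\pi$ is an optimal plan. By measurable selection, every optimal plan arises in this way.

Write $\pi=\int\pi_x\,d\mu(x)$ for the disintegration of $\pi$ with respect to $e_0$. We say that $\pi$ is \emph{induced by a map} if $\mu$-almost every $\pi_x$ is a Dirac mass. In that case $\gamma_1=T(\gamma_0)$ holds $\pi$-almost everywhere for a Borel map $T$, which solves Monge's problem.

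\subsection{Brenier's theorem without an entropy bound}

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a complete separable geodesic space, and let $c=h(d)$ with $h$ increasing, strictly convex and $C^1$. Let $\mu,\nu$ be probability measures with finite optimal cost, and assume that $\mu$-almost every point is regular.
\begin{enumerate}[\rm(i)]
\item If $\mu$ vanishes on all compact sets that are porous along geodesics, then the optimal geodesic plan is unique and is induced by a map. In particular this holds for every $\mu\ll m$ when $(X,d,m)$ satisfies {\rm(S), (T)} and {\rm(D)}.
\item Let $m$ be any measure, and let $\pi$ be an optimal geodesic plan such that $(e_s)_\#\pi=\rho_sm$ for all small $s>0$ and
\[
 \limsup_{s\downarrow0}\int_X\rho_s\log^+\rho_s\,dm<\infty.
\]
Then $\pi$ is induced by a map.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that an optimal geodesic plan $\pi$ is not induced by a map, and choose $\Gamma,\varphi,\psi$ as above. The measure $\Pi=\int\pi_x\otimes\pi_x\,d\mu(x)$ is symmetric and is concentrated on $\Gamma$-pairs with regular initial point. It charges the complement of the diagonal. Hence it charges one of the sets $\mathcal S_j$ of Proposition~\ref{prop:thin}, and also a compact set $\mathcal C\subset\mathcal S_j$. The corresponding compact set $K$ is porous along geodesics, and $\mu(K)\ge\Pi(\mathcal C)>0$.

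In case (i) this is a contradiction, so every optimal geodesic plan is induced by a map. Applying this to the average of two such plans gives uniqueness. The last assertion of (i) follows from Lemma~\ref{lem:tangent} and the observation before Proposition~\ref{prop:thin}.

In case (ii), let $L$ bound the lengths of the geodesics in $\mathcal C$, and put $A_s=\{0<\dist(\cdot,K)\le Ls\}$. Then $m(A_s)\to0$ as $s\downarrow 0$. For every $N>1$,
\[
 \Pi(\mathcal C\cap\{\gamma_s\notin K\})\le\int_{A_s}\rho_s\,dm
 \le Nm(A_s)+\frac1{\log N}\int_X\rho_s\log^+\rho_s\,dm.
\]
Therefore $\Pi(\mathcal C\cap\{\gamma_s\in K\})\to\Pi(\mathcal C)$. By Proposition~\ref{prop:thin}(b) and Fubini's theorem, however, the average of this quantity over $[0,t]$ is at most $\Pi(\mathcal C)/2$ for small $t$. This is again a contradiction.
\end{proof}

Part (i) contains \cite[Theorem~4.3]{AR}. For finite $m$ the entropy hypothesis in (ii) is the same as (E). Neither part requires local compactness; for example, every point of a uniformly convex Banach space is regular.

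The idea of contradicting non-branching after a blow-up is due to Ambrosio and Rajala. They use (E), following the metric Brenier theorem of \cite{AGS}, to prolong two geodesics approximately backwards from $x$. We instead move forwards along one of them and find the fork at a second point of $K$. The equi-integrability used in (ii) is also taken from \cite{AGS,AR}. Combining monotonicity with density points is an established method; see Champion, De Pascale and Juutinen \cite{CDJ} and, closest to our setting, \cite{LMS}.

Unlike the locally uniform condition of \cite{LMS}, regularity allows all constants and scales to depend arbitrarily on the point. We do not claim that Theorem~\ref{thm:main} contains the results of \cite{LMS}, or those based on measure contraction. The latter cover the Heisenberg group, which does not satisfy (S).

\section{Sharpness of the non-branching assumptions}\label{sec:example}

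From now on the cost is quadratic.

\begin{theorem}\label{thm:example}
Let $\omega(r)=r$, or let $\omega$ be any positive function with $\omega(r)=o(r)$ as $r\downarrow0$. There are a compact geodesic space $(X,d)$, a doubling measure $m$ and probability measures $\mu,\nu$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Geodesics separate at rate $\omega$ at every point. In particular $X$ is non-branching, and it is strongly non-branching if $\omega(r)=r$.
\item If $\omega(r)=o(r)$, then at $m$-almost every point the tangent is unique and is a strictly convex normed space.
\item There is exactly one optimal geodesic plan $\pi$ from $\mu$ to $\nu$. It satisfies $(e_s)_\#\pi\le Cm$ for some constant $C$ and all $s\in[0,1]$.
\item For $\mu$-almost every $x$, the measure $(e_1)_\#\pi_x$ has no atoms. Monge's problem \eqref{eq:Monge} has no minimizer.
\end{enumerate}
\end{theorem}

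The space is the product of a disc, with coordinate $w$, and the torus $\T^2=\R^2/(4\mathbb Z)^2$, with coordinate $z$. Along a line in the disc with direction $e$, the quantity $\sigma=w\cdot e$ increases at unit speed, and we use it as a clock. For $\sigma>1$ the shortest lifts of the line will follow a vector field on $\T^2$ whose integral curves split at $\sigma=1$. A small potential in the region $|\sigma|<1$ prevents geodesics from passing through a point of splitting. Since the clock depends on the direction as well as on the position, splitting occurs on a set of positive volume.

\subsection{A vector field with many integral curves}

The next lemma is a variant of the self-similar constructions of Aizenman \cite{Ai} and Depauw \cite{De}, based on the baker's map. An \emph{integral curve} of $V$ is a continuous map $Z\colon[0,\infty)\to\T^2$ with $\dot Z(s)=V(s,Z(s))$ for $s>0$.

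\begin{lemma}\label{lem:field}
There are a compact nowhere dense set $K\subset\T^2$ and a smooth field $V\colon(0,\infty)\times\T^2\to\R^2$, with $|V|\le1/2$ and $V=0$ for large times, such that:
\begin{enumerate}[\rm(a)]
\item integral curves starting outside $K$ are constant near time $0$;
\item distinct integral curves $Z,Z'$ with $Z(0)=Z'(0)$ satisfy
\[
 \liminf_{s\downarrow0}|Z(s)-Z'(s)|/s>0;
\]
\item there is a random integral curve $Z$ such that the law of $Z(s)$ is at most $2\LL^2$ for all $s\ge0$, and the conditional law of $Z$ given $Z(0)$ has no atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_n=2^{-n-1}(1+2^{-n})$, so that $a_0=1$ and $2a_{n+1}<a_n$. The square of generation $0$ is $[-1,1]^2$. A square of generation $n$ has half-side $a_n$. In coordinates centred at its centre, its four children are the closed squares of half-side $a_{n+1}$ centred at $(ia_n/2,ja_n/2)$, where $i,j=\pm1$. Let $K_n$ be the union of the squares of generation $n$, and let $K=\bigcap K_n$. Then $K$ is nowhere dense and $\LL^2(K_n)\to1$.

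Let $s_n=2^{-n}s_0$. During $[s_{n+1},s_n]$ we move the children of each square of generation $n$ by diagonal affine maps, in two stages of equal duration.
\begin{itemize}
\item First we change the vertical side of child $(i,j)$ into the interval with centre $(2j+i)a_n/4$ and half-length $a_{n+1}/2$. Each child stays in its own open quadrant, and the four resulting intervals are disjoint.
\item Then we change each horizontal side into $[-2a_{n+1},2a_{n+1}]$.
\end{itemize}
In both stages we interpolate linearly, using a rescaled copy of a fixed smooth monotone time parameter that is constant near the endpoints. The four rectangles remain disjoint and inside the open parent square. Their areas never drop below half of the initial value. If $s_0$ is large, their points move with speed at most $1/4$.

Cutting off the affine velocity fields in small neighbourhoods of the moving rectangles, we get a smooth field $V$ with $|V|\le1/2$ that vanishes outside the interior of $K_n$ for $s\le s_n$. We put $V=0$ for $s\ge s_0$. Property (a) is clear.

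A curve starting in $K$ stays in one square of generation $n$ up to time $s_n$, because the boundary of that square is stationary. It therefore follows the affine motions at all times. The difference $Y$ of two such curves with the same initial point satisfies
\[
 Y(s_n)=\operatorname{diag}(2,1/2)\,Y(s_{n+1}).
\]
Since $Y$ is bounded, its second component vanishes. The modulus of its first component is nondecreasing and equals $2^{-n}|Y(s_0)|$ at time $s_n$. If the curves are distinct, then $Y(s_0)\neq0$, because $V$ is smooth for $s>0$. This proves (b).

Let $S_n$ be the image of $K_n$ under the flow from time $s_n$ to time $s_0$. The sets $S_n$ decrease, and $\LL^2(S_n)=\LL^2(K_n)$. Each square of generation $n$ is mapped onto a rectangle $[-2^na_n,2^na_n]\times I$, where $I$ has length $2^{1-n}a_n$. Thus $S=\bigcap S_n$ has area one and is of the form $[-1/2,1/2]\times S'$.

Choose $Z(s_0)$ uniformly in $S$. The bound on the areas shows that the law of $Z(s)$ is at most $2\LL^2$ for $s>0$, and by weak convergence also for $s=0$. Two points of $S$ give the same $Z(0)$ exactly when they lie in the same rectangle of $S_n$ for every $n$, that is, on the same horizontal segment. This proves (c).
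\end{proof}

\subsection{The distance}

Below, $\eps>0$ is a sufficiently small absolute constant, and all constants implicit in $O(\eps)$ are absolute. We make the following choices.
\begin{itemize}
\item A smooth nondecreasing function $\lambda\colon(0,\infty)\to(0,1]$, equal to $1$ on $[1/4,\infty)$, such that $\tau(t)=\int_0^t\lambda$ satisfies $\tau\ge\omega$ near $0$. If $\omega(r)=r$, we take $\lambda\equiv1$. Otherwise we take $\lambda(0+)=0$, which is possible because $\tau(t)\ge t\lambda(t/2)/2$.
\item A smooth function $W\colon\T^2\to[0,1]$ whose zero set is $K$.
\item A smooth function $\eta\colon(0,\infty)\times\T^2\to[0,1]$. It equals $1$ where $\dist(z,K)\le t\le1/4$, and it vanishes where $t\ge1/2$ or $\dist(z,K)\ge2t$.
\end{itemize}
For $\sigma\in\R$ we always write $t=\bigl||\sigma|-1\bigr|$. For $t>0$ put
\[
 \beta(\sigma,z)=\begin{cases}\sgn(\sigma)V(\eps\tau(t),z),&|\sigma|>1,\\0,&|\sigma|<1,\end{cases}
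 \qquad B=\bigl(\beta,\sqrt{1-|\beta|^2}\bigr)\in\R^3.
\]
Let $M(t)\ge1$ be a nonincreasing bound for the operator norm of $\partial_zB$. Put
\[
 \zeta(r)=\min_{z\in\T^2}\max\{W(z'):|z'-z|\le\eps r\lambda(r/2)\}.
\]
This function is nondecreasing, and it is positive because $K$ is nowhere dense.

A \emph{step} is a smooth function on $\R$ that vanishes on $(-\infty,0]$, has positive derivative on $(0,1/2)$ and is constant on $[1/2,\infty)$. Given any function on $(0,1/2]$ with a positive lower bound on each compact subset, there is a step $k$ for which $k+|k'|+|k''|$ lies below it. Indeed, it suffices to sum small multiples of smooth functions that vanish up to $2^{-j}$, have positive derivative on $(2^{-j},1/2)$ and are constant afterwards.

We shall choose two steps, first $\chi$ and then $k$. Given $k$, put $\kappa=\lambda k$, and define $g\colon[0,\infty)\to[0,\infty)$ by
\[
 g(0)=0,\qquad g'(\kappa(t))=\lambda(t)\ \ (t>0),\qquad g'=1\text{ on }[\kappa(1/4),\infty).
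\]
Then $g$ is convex, $1$-Lipschitz and smooth on $(0,\infty)$. Since $g'(\kappa)/\kappa=1/k$,
\begin{equation}\label{eq:g}
 g'(r)/r\text{ is nonincreasing, and so } 0\le g''(r)\le g'(r)/r\le1/r.
\end{equation}
Define
\[
 G(t)=g(\kappa(t)),\qquad A=\kappa(t)B,\qquad
 U=\begin{cases}\chi(t)\eta(t,z)(1-W(z)),&|\sigma|<1,\\0,&|\sigma|\ge1.\end{cases}
\]
Note that $G\le\kappa$ and $G'=\lambda\kappa'$. We can therefore choose $\chi$, and then $k$, so small that $\chi,U,G,A$ and their derivatives up to order two are bounded by $1$ and tend to zero uniformly as $t\to0$. We require in addition that
\begin{gather}
 \kappa(t)M(t)\le \exp(-M(t))\qquad(0<t\le1/2),\label{eq:k1}\\
 \kappa(4r)\le\chi(r)\zeta(r)/50\qquad(0<r\le1/8).\label{eq:k2}
\end{gather}
Extended by zero at $t=0$, the functions $U,G,A$ are $C^2$ in $(\sigma,z)\in\R\times\T^2$. They are constant for $|\sigma|\le1/2$.

Let $\widehat X=\{w\in\R^2:|w|\le10\}\times\T^2$. For $x=(w,z)\in\widehat X$ and a covector $P=(\xi,p)\in\R^2\times\R^2$ with $\xi\ne0$, write
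\[
 E=|\xi|,\quad e=\xi/E,\quad\sigma=w\cdot e,\quad w^\perp=w-\sigma e,\quad q=p/E.
\]
Fix once and for all a smooth radial function $\vartheta\colon\R^2\to[0,1]$ that is supported in $\{|q|<1\}$ and equals $1$ for $|q|\le1/2$. With $\Psi(y)=g(|y|)$ for $y\in\R^3$, define
\begin{equation}\label{eq:H}
 H(x,P)=|P|+\eps E\vartheta(q)\Bigl(\Psi\bigl((q,0)+A\bigr)-G-U\Bigr).
\end{equation}
For $\xi=0$ put $H=|P|$. The function $H$ is locally Lipschitz, and $H=(1+O(\eps))|P|$. It is even in $P$, because $\beta$ is odd in $\sigma$ while $\kappa$ and $U$ are even. On $\{P\ne0\}$ it is $C^2$ outside the set
\[
 \Sigma=\{p=0,\ |\sigma|=1\}.
\]

To see that $H$ is convex in $P$, put $g^*(v)=\sup_{r\ge0}(rv-g(r))$, which lies in $[0,1]$ for $v\in[0,1]$. Then $H=\max H_n$, the maximum being taken over $n\in\R^3$ with $|n|\le1$, where
\begin{equation}\label{eq:Hn}
 H_n(x,P)=|P|+\eps E\vartheta(q)\Bigl(n\cdot\bigl((q,0)+A\bigr)-g^*(|n|)-G-U\Bigr).
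\end{equation}
The second summand is positively $1$-homogeneous in $P$. On $|P|=1$ its Hessian is $O(\eps)$ and annihilates $P$, while the Hessian of $|P|$ is the identity on $P^\perp$. Hence
\begin{equation}\label{eq:convex}
 H_n(x,P)-|P|/2\quad\text{and}\quad H(x,P)-|P|/2\quad\text{are convex in }P.
\end{equation}
Thus $H(x,\cdot)$ is a strictly convex norm.

Let $F(x,\cdot)$ be the dual norm, and let $d$ be the length distance on $\widehat X$ defined by the continuous Finsler metric $F$. It is a geodesic distance, within a factor $1+O(\eps)$ of the flat one. We set
\[
 X=\{|w|\le3\}\times\T^2,\qquad m=\LL^4|_X.
\]
The measure $m$ is doubling on $(X,d)$. We check below that $X$ is geodesic.

By continuity of $F$, the tangent at an interior point $x$ is $(\R^4,F(x,\cdot))$. If $\lambda(0+)=0$, then $\Psi$ is $C^1$. In that case $H(x,\cdot)$ is differentiable away from the origin, so $F(x,\cdot)$ is strictly convex. This proves Theorem~\ref{thm:example}(ii).

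We record two consequences of $\Psi(A)=G$. First, $H(x,(\xi,0))=(1-\eps U)|\xi|\le|\xi|$, so \emph{the projection $(w,z)\mapsto w$ is $1$-Lipschitz}. Second, if $|e|=1$ and $\sigma=w\cdot e>1$, then at $(x,(e,0))$ we have
\begin{equation}\label{eq:horizontal}
 H=1,\qquad\partial_xH=0,\qquad\partial_PH=\bigl(e,\eps\lambda(t)V(\eps\tau(t),z)\bigr).
\end{equation}

\subsection{The geodesics}

In this subsection geodesics are parametrized by arc length $s$. The flat diameter of $X$ is less than $7$, so a geodesic $\gamma$ of $\widehat X$ with endpoints in $X$ stays in $\{|w|<10\}$. It is a time-optimal trajectory of the differential inclusion $F(\gamma,\dot\gamma)\le1$. The velocity sets of this inclusion are compact, convex and Lipschitz in $x$, and their support function is $H$.

Clarke's necessary condition for such minimal time problems \cite[Section~3.6]{Cl} provides a nowhere vanishing absolutely continuous covector $P(s)$ with
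\[
 (-\dot P,\dot\gamma)\in\partial H(\gamma,P)\quad\text{almost everywhere}.
\]
Here $\partial H$ is the generalized gradient. It is the convex hull of the limits of the gradients at nearby points outside $\Sigma$ \cite[Theorem~2.5.1]{Cl}. We call $(\gamma,P)$ a \emph{lift} of $\gamma$.

Outside $\Sigma$, a lift solves Hamilton's equations for a $C^2$ Hamiltonian, so its continuation is locally unique. Where $\xi\ne0$ we regard $H$ as a function of $(\sigma,z,E,p)$. The equations then say that $e$ is constant and
\begin{equation}\label{eq:Hamilton}
\begin{gathered}
 \dot\sigma=\partial_EH,\qquad\dot E=-\partial_\sigma H,\qquad\dot z=\partial_pH,\qquad\dot p=-\partial_zH,\\
 \dot w=(\partial_EH)\,e+E^{-1}(\partial_\sigma H)\,w^\perp.
\end{gathered}
\end{equation}
Moreover $\partial_EH=E/|P|+O(\eps)$, $\partial_pH=p/|P|+O(\eps)$ and $\partial_\sigma H=O(\eps)E$.

If $|p|>E$ at some time, then $H=|P|$ nearby. Hence $P$ is constant for all times and $\gamma$ is a straight segment. Otherwise $|p|\le E$ throughout, and $1/2\le\dot\sigma\le2$ almost everywhere. This also applies at times spent in $\Sigma$, since the bound passes to limits and convex hulls. Thus a lift meets $\Sigma$ at most twice, and $H$ is constant along it. We normalize lifts by $H=1$. Then $P\cdot\dot\gamma=1$ almost everywhere, and $1/2\le E\le2$ when $|p|\le E$.

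For lifts with $|p|\le E$ we have
\[
 w\cdot\dot w=\sigma\,\partial_EH+|w^\perp|^2E^{-1}\partial_\sigma H.
\]
The last term is $O(\eps)$ and vanishes for $|\sigma|\le1/2$. So $w\cdot\dot w$ has the sign of the increasing function $\sigma$, and $|w|$ is maximal at an endpoint of $\gamma$. The same is true for straight segments. Hence $\gamma$ stays in $X$, and \emph{$(X,d)$ is geodesic}.

The next two lemmas describe how a lift leaves $\Sigma$.

\begin{lemma}\label{lem:out}
If a lift lies in $\Sigma$ with $\sigma=1$ at time $0$, then for $s\ge0$
\[
 P(s)=(e,0),\qquad\gamma(s)=\bigl(w(0)+se,\ Z(\eps\tau(s))\bigr),
\]
where $Z$ is an integral curve of $V$.
\end{lemma}

\begin{proof}
For small $s$ we have $|q|<1/2$, and we may use $t=\sigma-1$ as the parameter. Here $U=0$, and $\Psi(A)=G$ does not depend on $z$. Therefore
\[
 \dot p=-\eps E\bigl(\nabla\Psi((q,0)+A)-\nabla\Psi(A)\bigr)\cdot\partial_zA.
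\]
We have $|\nabla\Psi|\le1$, and by \eqref{eq:g} the Hessian of $\Psi$ at $y$ has norm at most $1/|y|$. The third component of $A$ is at least $\kappa/2$. So the difference of the gradients has norm at most $2\min\{1,|q|/\kappa\}$. It follows that
\[
 |dp/dt|\le8\eps M\min\{\kappa,|p|\}\le M\min\{\kappa,|p|\}.
\]
The bound $M\kappa$, together with \eqref{eq:k1} and $p(0)=0$, gives $|p(t)|\le t\exp(-M(t))$. For small $t_1$ and $0<t<t_1$, the bound $M|p|$ and Gronwall's inequality give
\[
 |p(t_1)|\le|p(t)|\exp(M(t))\le t.
\]
Letting $t\downarrow0$, we find that $p=0$ for a short time. The assertion now follows from \eqref{eq:horizontal} and uniqueness outside $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:in}
Suppose that a lift of a geodesic defined on $[0,L]$, $L>0$, lies in $\Sigma$ with $\sigma=-1$ at time $0$. Then $z(0)\notin K$, and for small $s$ we have $P(s)=(e,0)$ and $\gamma(s)=(w(0)+se,z(0))$.
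\end{lemma}

\begin{proof}
We consider only small $s>0$. Then $t=\sigma+1$, $A=(0,0,\kappa)$ and $H=E(1+\Theta-\eps U)$, where
\[
 \Theta(t,q)=\sqrt{1+|q|^2}-1+\eps\Bigl(g\bigl(\sqrt{\kappa^2+|q|^2}\bigr)-g(\kappa)\Bigr).
\]
We have $0<\Theta\le2|q|$ for $q\ne0$, and $q\cdot\partial_q\Theta\ge0$. By \eqref{eq:g} we also have $\partial_t\Theta\le0$.

If $z(0)\notin K$, then $U$ vanishes near the curve. So $p=0$, and \eqref{eq:Hamilton} gives the stated form. We now assume that $z_0=z(0)\in K$ and derive a contradiction.

\emph{Step 1: $z$ is constant and $p=0$.} Since $|\dot z|\le1/4$ and $t\ge s/2$, the curve stays in the region $\dist(z,K)<t<1/4$, where $U=\chi(1-W)$. There
\[
 J:=E^{-1}\partial_\sigma H=\partial_t\Theta-\eps\chi'(1-W)\le0,
\]
and \eqref{eq:Hamilton} gives $\dot z=\partial_q\Theta$ and $\dot q=-\eps\chi\nabla W+Jq$. Consider the nonnegative quantity
\[
 I=\frac{\Theta}{\eps\chi}+W(z).
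\]
In its derivative the two terms containing $\nabla W$ cancel, and we obtain
\[
 \eps\dot I=\dot t\,\partial_t(\Theta/\chi)+J\,q\cdot\partial_q\Theta/\chi\le0.
\]
Since $\dot p=-\eps E\chi\nabla W$ and $\chi$ is increasing, $|q(s)|\le Cs\chi(t(s))$ for some constant $C$. Hence $I\to W(z_0)=0$ as $s\downarrow0$. Thus $I=0$, which gives $p=0$ and $z=z_0$. Consequently
\begin{equation}\label{eq:wdot}
 \dot w=(1-\eps\chi)e-\eps\chi'w^\perp,\qquad s/2\le t\le s.
\end{equation}

\emph{Step 2: the cost of changing $z$.} We keep the curve $w(s)$ and the function $t=t(s)$. We claim that for any $z$ with $\dist(z,K)<t$ and any $v\in\R^2$ with $|v|\le\lambda(t)$,
\begin{equation}\label{eq:cheap}
 F\bigl((w,z),(\dot w,\eps v)\bigr)\le1-\frac\eps4\chi(t)W(z)+4\eps\kappa(t).
\end{equation}
Put $x=(w,z)$, $Q=(e,0)$, $n=(v,0)$ and $\Delta=\chi W-G$. By \eqref{eq:Hn} and \eqref{eq:wdot},
\[
 \partial_PH_n(x,Q)=\bigl(\dot w+\eps(\Delta-g^*(|v|))e+y,\ \eps v\bigr),\qquad y=\eps(\partial_t\Delta)w^\perp.
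\]
By \eqref{eq:convex} and homogeneity,
\[
 H(x,P)\ge H_n(x,P)\ge|P|/2+P\cdot\bigl(\partial_PH_n(x,Q)-Q/2\bigr)\quad\text{for all }P.
\]
So $F(x,\cdot)\le1$ on the Euclidean ball of radius $1/2$ about $\partial_PH_n(x,Q)-Q/2$. As $y\perp e$ and $|y|\le1/2$, the vector $(\frac12-2|y|^2)e-y$ has norm at most $1/2$. Adding it to the $w$-component of the centre gives
\begin{equation}\label{eq:alpha}
 F\bigl(x,(\dot w+\alpha e,\eps v)\bigr)\le1,\qquad\alpha=\eps(\Delta-g^*(|v|))-2|y|^2=O(\eps).
\end{equation}

We have $g^*(|v|)\le g^*(\lambda)=\lambda\kappa-G\le\kappa-G$. By Taylor's formula, a nonnegative $C^2$ function $u$ on $\R$ with $|u''|\le1$ satisfies $(u')^2\le2u$. Applying this to $\chi$ and to $G$, extended by zero for $t\le0$, we get $|y|^2\le400\eps^2(\chi W+\kappa)$. Hence
\[
 \alpha\ge\eps(\chi W/2-2\kappa).
\]
If $\alpha<0$, then \eqref{eq:alpha} gives $F(x,(\dot w,\eps v))\le1-2\alpha$. If $\alpha\ge0$, write
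\[
 (\dot w,\eps v)=(1-\alpha)(\dot w+\alpha e,\eps v)+\alpha\bigl(\dot w-(1-\alpha)e,\eps v\bigr).
\]
The last vector is $O(\eps)$, so $F(x,(\dot w,\eps v))\le1-\alpha/2$. In both cases \eqref{eq:cheap} follows.

\emph{Step 3: a shorter curve.} Let $r$ be small, and choose $z_1$ with $|z_1-z_0|\le\eps r\lambda(r/2)$ and $W(z_1)\ge\zeta(r)$. We modify only the $z$-component of $\gamma$. It moves from $z_0$ to $z_1$ at constant velocity during $[r,2r]$, rests at $z_1$ during $[2r,3r]$, and returns at constant velocity during $[3r,4r]$. By \eqref{eq:wdot}, the estimate \eqref{eq:cheap} applies throughout. The new length minus the old one is therefore at most
\[
 -\frac\eps4\,r\chi(r)\zeta(r)+12\eps r\kappa(4r).
\]
This is negative by \eqref{eq:k2}, which contradicts the minimality of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}(i)]
Recall that $\omega(r)\le\tau(r)\le r$ for small $r$. Elements of $\Geo(X)$ with a common initial point and different lengths separate linearly, by the triangle inequality. So let $\gamma\ne\gamma'$ be unit speed geodesics on $[0,L]$ starting at $x$, and let $P,P'$ be the covectors of normalized lifts.

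Suppose that $P(0)\ne P'(0)$. By strict convexity, $H(x,P(0)+P'(0))=2-\delta$ with $\delta>0$. Thus $(P+P')\cdot\dot\gamma\le2-\delta+o(1)$ almost everywhere as $s\downarrow0$. Since $P\cdot\dot\gamma=P'\cdot\dot\gamma'=1$, we obtain
\[
 P'(0)\cdot(\dot\gamma'-\dot\gamma)\ge\delta-o(1).
\]
Integration gives linear separation.

Suppose that $P(0)=P'(0)$, and let $[0,s_*]$ be the largest initial interval on which the lifts agree. Then $s_*<L$, and at time $s_*$ the lifts lie in $\Sigma$. The case $\sigma(s_*)=-1$ is excluded, because Lemma~\ref{lem:in} would make the lifts agree for longer. So $\sigma(s_*)=1$. Likewise $z(s_*)\in K$, by Lemmas~\ref{lem:out} and~\ref{lem:field}(a).

If $s_*>0$, then $s\mapsto(\gamma(s_*-s),-P(s_*-s))$ is a lift of a nonconstant geodesic, because $H$ is even. It starts in $\Sigma$ with $\sigma=-1$ and $z\in K$, contrary to Lemma~\ref{lem:in}. Hence $s_*=0$. Lemmas~\ref{lem:out} and~\ref{lem:field}(b) now give $\liminf_{s\downarrow0}d(\gamma(s),\gamma'(s))/\tau(s)>0$.
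\end{proof}

\subsection{The transport problem}

\begin{proof}[Proof of Theorem~\ref{thm:example}(iii) and (iv)]
Let $D\subset\R^2$ be the closed disc with centre $(2,0)$ and radius $1/4$. In polar coordinates near $D$ put $f=\theta+\arccos(1/r)$. Then $w\cdot\nabla f=|\nabla f|=(r^2-1)^{-1/2}$. Extend $f$ to a smooth compactly supported function on $\R^2$, and multiply it by a small positive constant, so that $|\nabla f|\le1/2$ and $\|D^2f\|\le1/2$. On $D$ the direction $e=\nabla f/|\nabla f|$ still satisfies $w\cdot e=1$.

For $w\in D$ and an integral curve $Z$ of $V$, define
\begin{equation}\label{eq:curves}
 \gamma_s=\Bigl(w+s\nabla f(w),\ Z\bigl(\eps\tau(s|\nabla f(w)|)\bigr)\Bigr),\qquad0\le s\le1.
\end{equation}
This curve lies in $X$. It has constant speed $|\nabla f(w)|$, by \eqref{eq:horizontal} and the identity $F(x,\partial_PH)=1$. As the projection to $w$ is $1$-Lipschitz, it is a geodesic.

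Let $\pi$ be the law of \eqref{eq:curves} when $w$ is uniform in $D$ and $Z$ is an independent random curve as in Lemma~\ref{lem:field}(c). Put $\mu=(e_0)_\#\pi$ and $\nu=(e_1)_\#\pi$. For $s\in[0,1]$ the map $w\mapsto w+s\nabla f(w)$ is a diffeomorphism with Jacobian at least $1/4$. Given $w$, the law of the second component of $\gamma_s$ is at most $2\LL^2$. Hence
\[
 (e_s)_\#\pi\le\frac{8}{\LL^2(D)}\,m\qquad\text{for all }s\in[0,1].
\]

Let $\pi'$ be any geodesic plan from $\mu$ to $\nu$, and let $w_0,w_1$ denote the projections of the endpoints of a geodesic. The map $w\mapsto w+\nabla f(w)$ is the gradient of a convex function. By Brenier's theorem \cite{Br}, it induces the unique optimal plan between the projections of $\mu$ and $\nu$. Therefore
\[
 \int l(\gamma)^2\,d\pi'\ge\int|w_1-w_0|^2\,d\pi'\ge\int|\nabla f(w_0)|^2\,d\pi=\int l(\gamma)^2\,d\pi,
\]
and $\pi$ is optimal.

If $\pi'$ is optimal too, then $\pi'$-almost every geodesic has $w_1=w_0+\nabla f(w_0)$ and $l(\gamma)=|w_1-w_0|$. In arc length its projection is then $w_0+se$, with $w_0\cdot e=1$. For almost every $s>0$, the nonnegative function $P\mapsto H(\gamma,P)-P\cdot\dot\gamma$ vanishes at $P=(e,0)$. Thus $\dot\gamma=\partial_PH(\gamma,(e,0))$, and by \eqref{eq:horizontal} the geodesic has the form \eqref{eq:curves}.

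The curves \eqref{eq:curves} form a compact set. The map $e_1$ is injective on it, because $w_1$ determines $w_0$ and $V$ is smooth for positive times. Both $\pi$ and $\pi'$ are concentrated on this set and have final marginal $\nu$, so $\pi'=\pi$. This proves (iii).

By the same injectivity and Lemma~\ref{lem:field}(c), the conditional law of $\gamma_1$ given $\gamma_0=(w,Z(0))$ has no atoms. So no map attains the Kantorovich minimum. For a continuous cost and an atomless initial measure, this minimum equals the infimum in Monge's problem \cite{Pr}. Hence \eqref{eq:Monge} has no minimizer, which proves (iv).
\end{proof}

\end{document}
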